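\documentclass[letterpaper,10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\newtheorem{state}{Statement}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dM}{{*M}}

\title{\bfseries\sffamily Quadratic Form of 4-scale Special Relativity Algebra\\
and the Limits of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{\large Abstract: }
Quadruply Special Relativity, known to be impossible for Lie algebras,
exists as soon as quadratic terms are allowed. We classify the Lorentz
covariant quadratic extensions of Yang's brackets and find exactly one
family that cannot be linearized. Its fourth scale is an action. It
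survives all smooth redefinitions that keep the Lorentz generators, all
polynomial redefinitions, and quantization. Brackets of higher degree
carry any number of such scales. We also extend the no-go theorem to
arbitrary non-linearity: if systems can be composed, with additive
angular momentum, the algebra is necessarily Yang's.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{Intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
How many invariant scales can relativistic kinematics accommodate?
Kowalski-Glikman and Smolin~\cite{KS} reached three, the speed of light,
a mass $\kappa$ and a length $R$, by making the position--momentum
commutator quadratic in the generators. Chryssomalakos and
Okon~\cite{CO1} replied that the same scales are obtained linearly, if
the unit in the Heisenberg relation is counted as a fifteenth generator
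$F$. The result is the Lie algebra of Yang~\cite{Yang} and Vilela
Mendes~\cite{VM}. It is semisimple, hence stable, and they concluded
that no Lie algebra deformation can supply a fourth scale. Their complete
analysis of the Lie deformations followed in~\cite{CO2}. Many variants
of both models have appeared since (see Sect.~\ref{RwOA}), but we know
of none with a further scale that has been shown to survive
redefinitions of the generators.

The argument of~\cite{CO1} does not cover non-linear algebras, and one
might expect that it could easily be made to. Any non-linear correction
to a semisimple bracket can be removed order by order~\cite{Wei}, and, if
it is analytic, in a whole neighborhood of the origin~\cite{Conn}. Our
first aim is to show that this expectation is wrong. With the fifteen
generators of~\cite{CO1}, and the degree of non-linearity of~\cite{KS},
{\em there is a 4-scale Special Relativity, and it is unique}. Its new
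scale is a global invariant, which is why perturbation theory misses it.
Our second aim is to find the hypothesis that does exclude a fourth scale
when linearity is dropped. It turns out to be the existence of a rule for
composing systems.

Two remarks are in order. The first is about the setting. We take the
generators $M_{\mu\nu}$, $X_\mu$, $P_\mu$, $F$ as coordinates on
$\R^{15}$, and call {\em kinematical algebra} a smooth Poisson bracket
among them in which the Lorentz generators act in the usual way,
\begin{equation}
\label{Lor}
\begin{gathered}
\{M_{\mu\nu},M_{\rho\sigma}\}=g_{\mu\sigma}M_{\nu\rho}+g_{\nu\rho}M_{\mu\sigma}
-g_{\mu\rho}M_{\nu\sigma}-g_{\nu\sigma}M_{\mu\rho}\,,\\
\{M_{\mu\nu},Z_\rho\}=g_{\nu\rho}Z_\mu-g_{\mu\rho}Z_\nu\quad(Z=X,P)\,,
\qquad \{M_{\mu\nu},F\}=0\,.
\end{gathered}
\end{equation}
A {\em redefinition} is a diffeomorphism of $\R^{15}$ that leaves the
$M_{\mu\nu}$ unchanged. A map is called polynomial if its inverse is
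polynomial too. The classification of Sect.~\ref{Uniq} and the general
no-go statement of Sect.~\ref{CS} concern Poisson brackets. The
existence of the new algebras, the invariance of their scales, and their
lack of a composition rule are proved for commutators as well. We do not
address unitary representations or phenomenology.

The second remark is about provenance. The auxiliary algebras
$\calH_\zeta$ used below are known in representation theory, as the
infinitesimal Hecke algebras of $so(5)$~\cite{EGG,Tsy}. To our knowledge,
their use as kinematical algebras is new, and so are the quadratic form
of the first of them and Statements~\ref{Suniq}--\ref{Snocop}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Quadratic Form of ``Quadruply Special Relativity''}
\label{TQF}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We treat $M$ as a matrix, with indices contracted by the metric, and put
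$(U\wedge Z)_{\mu\nu}=U_\mu Z_\nu-U_\nu Z_\mu$ and
$\dM_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}M^{\rho\sigma}$. For any
vectors $U$, $Z$, Eq.~(\ref{Lor}) gives
\begin{equation}
\label{ids}
\begin{aligned}
U^\rho\{M_{\mu\rho},Z_\nu\}&=Z_\mu U_\nu-g_{\mu\nu}\,U\!\cdot\! Z\,,
&\{\tr M^2,Z\}&=4MZ\,,\\
U^\rho\{\dM_{\mu\rho},Z_\nu\}&=*(U\wedge Z)_{\mu\nu}\,,
&\{\tr (M\,\dM),Z\}&=4\,\dM Z\,.
\end{aligned}
\end{equation}

\subsection{The algebra}
Let $k=\pm1/\kappa^2$ and $r=\pm1/R^2$, both non-zero throughout, and let
$\beta$ be a further constant. The algebra $\calQ_\beta$ is defined
by~(\ref{Lor}) and
\begin{equation}
\label{Q}
\boxed{
\begin{aligned}
\{X_\mu,X_\nu\}&=(k+2\beta F)M_{\mu\nu}+\beta\,(P_\mu X_\nu-P_\nu X_\mu)\,,\\
\{P_\mu,P_\nu\}&=rM_{\mu\nu}\,,\\
\{X_\mu,P_\nu\}&=g_{\mu\nu}F-\beta\Big(P_\mu P_\nu+r(M^2)_{\mu\nu}
+\frac r4\,g_{\mu\nu}\tr M^2\Big)\,,\\
\{X_\mu,F\}&=(k+2\beta F)P_\mu\,,\\
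\{P_\mu,F\}&=-rX_\mu\,.
\end{aligned}}
\end{equation}
For $\beta=0$ this is the Lie algebra of~\cite{CO1}, a real form of
$so(6,\C)$, which we denote by $\calG$. For every $\beta$, the generators
$M$ and $P$ close an undeformed (anti-)de Sitter algebra. The new
invariant will turn out to be
\begin{equation}
\label{s}
s=\frac{k}{\beta^2r}\,,
\end{equation}
which has the dimensions of an action squared.

To check the Jacobi identities we pass to five dimensions. Let
$A,B=0,\dots,4$, extend $g$ to a metric $\eta$ by $\eta_{44}=-r$, and put
$J_{\mu\nu}=M_{\mu\nu}$, $J_{\mu4}=P_\mu$. For a real polynomial
$\zeta(x)=\sum_{j=0}^m\zeta_jx^j$ of degree $m$, let $\calH_\zeta$ be
generated by the (anti-)de Sitter algebra of the $J_{AB}$ and a
five-vector $Y_A$, with
\begin{gather}
\label{H}
\{J_{AB},Y_C\}=\eta_{BC}Y_A-\eta_{AC}Y_B\,,\qquad
\{Y_A,Y_B\}=\Phi_{AB}\equiv\sum_j\zeta_j\,\Gamma_j(J)_{AB}\,,\\
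\label{Gamma}
\sum_{j\ge0}\Gamma_j(J)\,\tau^{2j}=J\,(1+\tau^2J^2)^{-1}\det(1+\tau^2J^2)^{-1/2}\,.
\end{gather}
These are the brackets of~\cite{Tsy}. The first two matrices are
$\Gamma_0=J$ and $\Gamma_1=-J^3-\frac12(\tr J^2)J$. If $\zeta_0=k$, the
linear part of $\calH_\zeta$ is $\calG$, with $Y_\mu$, $Y_4$ in the role
of $X_\mu$, $F$.

By covariance, only the $YYY$ Jacobi identity is in question, and it has
a short proof. Put $u=i\tau$ and $E=(1-uJ)^{-1}$. The right hand side
of~(\ref{Gamma}) is the antisymmetric part of $u^{-1}E\det E$, and
\[
\{E_{AB}\det E,\,Y_C\}=u\det E\,\Big[(EY)_AE_{CB}+E_{AB}(EY)_C
-E_{AC}(YE)_B-E_{AB}(YE)_C\Big]\,.
\]
The sum of the first two terms is symmetric in $A,C$, and that of the
last two in $B,C$. The totally antisymmetric part therefore vanishes, as
required.

\begin{state}
\label{Sexist}
The brackets~(\ref{Q}) satisfy the Jacobi identities. The polynomial
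redefinition
\begin{equation}
\label{map}
Y_\mu=X_\mu+\beta(MP)_\mu\,,\qquad
Y_4=F-\beta P^2-\frac{\beta r}{4}\tr M^2
\end{equation}
turns $\calQ_\beta$ into $\calH_\zeta$, with $\zeta(x)=k-\beta^2r\,x=k(1-x/s)$.
\end{state}
The map~(\ref{map}) is invertible, so it suffices to compute the brackets
of the $Y_A$, using only antisymmetry and the Leibniz rule. Write
$T_{\mu\nu}=\{X_\mu,P_\nu\}$, a symmetric matrix. From~(\ref{ids}),
\begin{align*}
\{(MP)_\mu,P_\nu\}&=P_\mu P_\nu-g_{\mu\nu}P^2+r(M^2)_{\mu\nu}\,,\\
\{(MP)_\mu,X_\nu\}&=X_\mu P_\nu-g_{\mu\nu}X\!\cdot\!P-(MT)_{\mu\nu}\,,\\
\{(MP)_\mu,(MP)_\nu\}&=(P^2M-rM^3)_{\mu\nu}\,,
\end{align*}
while $\{P_\mu,P^2\}=2r(MP)_\mu$ and $\{X_\mu,P^2\}=2(TP)_\mu$. It follows
that $\{Y_\mu,P_\nu\}=g_{\mu\nu}Y_4$ and $\{P_\mu,Y_4\}=-rY_\mu$, so $Y$
is a five-vector. In the remaining brackets all terms containing $X$ or
$F$ cancel, leaving
\begin{align*}
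\{Y_\mu,Y_\nu\}&=kM_{\mu\nu}+\beta^2\Big[rM^3+(MP)\wedge P
+\big(P^2+\tfrac r2\tr M^2\big)M\Big]_{\mu\nu}\,,\\
\{Y_\mu,Y_4\}&=kP_\mu+\beta^2\Big[rM^2P+\big(2P^2+\tfrac r2\tr M^2\big)P\Big]_\mu\,.
\end{align*}
Since $(J^2)_{\mu\nu}=(M^2)_{\mu\nu}+P_\mu P_\nu/r$,
$(J^2)_{\mu4}=(MP)_\mu$ and $\tr J^2=\tr M^2+2P^2/r$, these are the
components of $kJ-\beta^2r\,\Gamma_1(J)$. This proves the statement.

\subsection{Its uniqueness}
\label{Uniq}
\begin{state}
\label{Suniq}
Suppose the brackets of a kinematical algebra are those of $\calG$ plus
terms quadratic in the generators. Then either a polynomial redefinition
turns it into $\calG$, or a linear one turns it into $\calQ_\beta$, with
$\beta\neq0$ and constants $k'$, $r'$ such that $k'r'=kr$.
\end{state}
We complexify, and choose combinations $K$, $L$ of $X$, $P$, and a
multiple $D$ of $F$, in which the linear part of the bracket reads
\[
\{K_\mu,L_\nu\}_1=M_{\mu\nu}+g_{\mu\nu}D\,,\quad
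\{D,K\}_1=K\,,\quad\{D,L\}_1=-L\,,\quad\{K,K\}_1=\{L,L\}_1=0\,.
\]
These relations are symmetric under $K\leftrightarrow L$, $D\to-D$. The
Jacobi identity splits by degree into two conditions on the quadratic
part $\{\,,\}_2$. It must be a 2-cocycle of $\calG$, and it must satisfy
the Jacobi identity by itself. By~(\ref{Lor}), $M$ is central for
$\{\,,\}_2$.

\paragraph{The cocycle condition.}
Whitehead's lemmas state that $H^1$ and $H^2$ of a semisimple Lie
algebra vanish, for any finite dimensional module of coefficients. Hence
\begin{equation}
\label{cob}
\{f_1,f_2\}_2=\{vf_1,f_2\}_1+\{f_1,vf_2\}_1-v\{f_1,f_2\}_1
\end{equation}
for some quadratic vector field $v$, to which we may add any field
$\{w,\cdot\}_1$ with $w$ quadratic. The restriction of $v$ to the
Lorentz algebra is a 1-cocycle, so we can arrange $vM=0$, and then $v$ is
Lorentz covariant. The quadratic vectors are $DZ$, $MZ$, $\dM Z$, with
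$Z=K,L$. The quadratic scalars are $D^2$, $\tr M^2$, $\tr(M\,\dM)$,
$K^2$, $L^2$, $K\!\cdot\!L$. Taking for $w$ the first five of these, we
remove the three terms linear in $L$ from $vL$, the term $MK$ from $vL$,
and the term $ML$ from $vK$. Thirteen parameters are left,
\begin{align*}
vK&=(aD+N)K+(\alpha_+D+\gamma_+\dM)L\,,\\
vL&=(-\alpha_-D+\gamma_-\dM)K\,,\\
vD&=\tfrac12(e+c)D^2+c\,K\!\cdot\!L+c_+L^2+c_-K^2+\tfrac14\tr\big((S+cM)M\big)\,,
\end{align*}
where $N=bM+b'\dM$ and $S=qM+q'\dM$. It remains to impose the Jacobi
identity on $\{\,,\}_2$. We write $T_{\mu\nu}=\{K_\mu,L_\nu\}_2$, and
denote the $KKL$ identity by $\calJ_{\rho\mu\nu}=0$, where
\[
\calJ_{\rho\mu\nu}=\{K_\rho,T_{\mu\nu}\}_2-\{K_\mu,T_{\rho\nu}\}_2
-\{\{K_\rho,K_\mu\}_2,L_\nu\}_2\,.
\]

\paragraph{Four parameters vanish.}
Eqs.~(\ref{ids}) and~(\ref{cob}) give
\[
\{K,K\}_2=\alpha_+L\wedge K+2\gamma_+{*(L\wedge K)}+2D(\alpha_+M-\gamma_+\dM)\,,
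\]
and $\{K,D\}_2=2(c_+M+\gamma_+\dM)L$ at $K=D=0$. At such points the $KKK$
identity is the vanishing of the three-form
$(\alpha_+M-\gamma_+\dM)\wedge(c_+M+\gamma_+\dM)L$. By duality, the matrix
product of $*(\alpha_+M-\gamma_+\dM)$ and $c_+M+\gamma_+\dM$ is zero. A
non-zero combination of $M$ and $\dM$ is invertible for generic $M$, so
either $c_+=\gamma_+=0$ or $\alpha_+=\gamma_+=0$. In the second case, at
$K=D=M=0$ we have $T_{\mu\nu}=-c_+g_{\mu\nu}L^2$ and
$\calJ_{\rho\mu\nu}=2c_+^2L^2(g_{\mu\nu}L_\rho-g_{\rho\nu}L_\mu)$. Thus
$c_+=\gamma_+=0$ in both cases, and $c_-=\gamma_-=0$ by symmetry. With
$d=-b-c$ and $f=a-\frac12(e+c)$, the quadratic bracket is now
\begin{equation}
\label{br2}
\begin{aligned}
\{K,K\}_2&=\alpha_+(L\wedge K+2DM)\,,\qquad
\{D,K\}_2=D(eK-2\alpha_+L)+SK\,,\\
\{L,L\}_2&=-\alpha_-(L\wedge K+2DM)\,,\qquad
\{D,L\}_2=-D(eL+2\alpha_-K)+SL\,,\\
T_{\mu\nu}&=\alpha_-K_\mu K_\nu-\alpha_+L_\mu L_\nu-aK_\mu L_\nu+bL_\mu K_\nu
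+b'{*(K\wedge L)}_{\mu\nu}+d\,g_{\mu\nu}K\!\cdot\!L\\
&\quad+D(aM+N)_{\mu\nu}+fg_{\mu\nu}D^2+(NM)_{\mu\nu}
-\tfrac14g_{\mu\nu}\tr\big((S+cM)M\big)\,.
\end{aligned}
\end{equation}

\paragraph{The case $\alpha_+=\alpha_-=0$.}
At $D=M=0$, write $x^\mu T_{\mu\nu}=(\calT_xL)_\nu$, where the matrices
$\calT_x$ depend on $K$. Then $\calJ=0$ says that they all commute. For
$K^2=1$, and $x$, $y$ orthogonal to $K$,
\[
\calT_xK=d\,x\,,\quad \calT_xy=b(x\!\cdot\!y)K+\tilde b\,x\times y\,,\quad
\calT_KK=(b+d-a)K\,,\quad\calT_Kx=-ax\,,
\]
where $\tilde b$ is $b'$ times a non-zero constant. Take $x$, $y$
orthonormal. Applying $[\calT_x,\calT_y]$ to $K$ and $x$ gives
$d\tilde b=0$ and $\tilde b^2=bd$, so $b'=bd=0$. Applying
$[\calT_K,\calT_x]$ to them gives $d(b+d)=b(b+d)=0$. Hence $b=d=c=0$ and
$N=0$. Next, at $L=0$,
\[
\{K_\rho,T_{\mu\nu}\}_2=-aK_\mu\Big[aDM_{\rho\nu}
+g_{\rho\nu}\big(fD^2-\tfrac14\tr SM\big)\Big]
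-(aM_{\mu\nu}+2fDg_{\mu\nu})(eDK+SK)_\rho\,.
\]
The $D^2K$ terms of $\calJ$ give $f(a-2e)=0$. The $DMK$ terms with
$\rho,\mu,\nu$ distinct give $a(a-e)=0$. As $f=a-e/2$, this forces
$a=e=0$. Only $S$ survives, and $D\to D-\frac14\tr SM$ makes the algebra
linear. This is a real shift of $F$ if the original brackets are real.

\paragraph{The case $\alpha_+\neq0$.}
(The case $\alpha_-\neq0$ follows by symmetry.) The $KKK$ identity reads
\[
\Big[b'{*(K\wedge L)}+D\big((a-e)M+N\big)\Big]\wedge K-M\wedge SK=0\,,
\]
so $b'=0$, $S=0$ and $e=a+b$. We need three parts of $\calJ$. First, at
$K=M=0$,
\[
\calJ_{\rho\mu\nu}=4\alpha_+fD^2(g_{\mu\nu}L_\rho-g_{\rho\nu}L_\mu)\,,
\]
so $f=0$. Second, let $D=M=0$, let $n$ be a unit vector orthogonal to $K$
and $L$, and take the index $\rho$ in the plane of $K$ and $L$. Then
\[
\calJ_{\rho\mu\nu}n^\mu n^\nu
=d\,\Big[\{K_\rho,K\!\cdot\!L\}_2+a(K\!\cdot\!L)K_\rho\Big]
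=d\,\Big[(\alpha_-K^2+d\,K\!\cdot\!L-\alpha_+L^2)K_\rho+bK^2L_\rho\Big]\,,
\]
so $d=0$. Together these conditions give $a=0$ and $e=b=-c$. Third, the
$DMK$ terms of $\calJ_{\rho\mu\nu}$ are now
\[
(b^2+4\alpha_+\alpha_-)\,D\,(2M_{\rho\mu}K_\nu+M_{\rho\nu}K_\mu-M_{\mu\nu}K_\rho)\,.
\]
The solution is thus fixed by a point of the cone $b^2+4\alpha_+\alpha_-=0$.

\paragraph{Back to real generators.}
For the solutions just found, put $(Z^1,Z^2)=(K,L)$. The part of
$\{Z^i_\mu,Z^j_\nu\}_2$ antisymmetric in $\mu,\nu$ is
\[
B^{ij}(L\wedge K+2DM)_{\mu\nu}\,,\qquad
B=\begin{pmatrix}\alpha_+&b/2\\ b/2&-\alpha_-\end{pmatrix}.
\]
So $B$ has rank one, and it determines the solution. The two-form
$L\wedge K+2DM$ is proportional to $P\wedge X+2FM$. In the basis $(X,P)$
the antisymmetric part is therefore $B^{ij}(P\wedge X+2FM)$, with a real
symmetric matrix of rank one, which we still call $B$. A real
transformation of $(X,P)$, of unit determinant, brings it to
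$\operatorname{diag}(\beta,0)$.

If the new momenta have $\{P,P\}_1\ne0$, a shift $X\to X+tP$ removes the
$M$ term from $\{X,P\}_1$ without changing $B$. The linear part then has
the standard form, with $k'r'=kr$. By Statement~\ref{Sexist},
$\calQ_\beta$ is a solution with this linear part and this $B$, so the
two coincide. If instead $\{P,P\}_1=0$, we may take $K$, $L$, $D$ real,
with $L$ proportional to $P$. Then $\alpha_-=b=0$, and substitution
in~(\ref{br2}) shows that $K\to K-\alpha_+DL$ makes the algebra linear.
This completes the proof of Statement~\ref{Suniq}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Global Point of View}
\label{TGPOV}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A constant that appears in a bracket need not be a new scale. Three of
the solutions of Sect.~\ref{Uniq} were removed by a change of variables,
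and we must show that $s$ cannot be. We do so for all the $\calH_\zeta$
at once, assuming $\zeta(0)\neq0$.

\subsection{Poisson brackets}
\begin{state}
\label{Sinv}
(a) If a redefinition turns $\calH_\zeta$ into $\calH_{\zeta'}$, then
$\zeta$ and $\zeta'$ change sign at the same points. If $\zeta$ changes
sign anywhere, no redefinition makes $\calH_\zeta$ linear.

(b) If $\calH_\zeta$ and $\calH_{\zeta'}$ are isomorphic through a
polynomial map, whether or not it fixes the $M_{\mu\nu}$, then $\zeta'$
is proportional to $\zeta$.
\end{state}
The two algebras may have different values of $r$. Taking $\zeta$ linear,
we see that $s$ is an invariant of $\calQ_\beta$. Taking
$\zeta=k\prod_{j=1}^m(1-x/s_j)$, with distinct real $s_j$, we obtain $m$
independent invariant scales in addition to $c$, $\kappa$ and $R$. Thus
{\em there is an $n$-scale Special Relativity for every $n\ge3$}. The new
scales are invariant in a stronger sense than $\kappa$ and $R$, which can
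be set to one by rescaling the generators.

To prove (a), let $\Sigma$ be the set of points fixed by the flows of
both $M_{12}$ and $M_{03}$. On $\Sigma$ only $M_{12}$, $M_{03}$ and $Y_4$
can be non-zero. Put $x_1=M_{12}^2$ and $x_2=-M_{03}^2$, and call the
$12$-plane and the $03$-plane the first and second plane. On the $i$-th
plane $M^2=-x_i$, and~(\ref{Gamma}) gives $\Phi=\phi_iM$, where
\begin{equation}
\label{phi}
\phi_1(x_1,x_2)=\phi_2(x_2,x_1)=\sum_j\zeta_j\sum_{l=0}^j(l+1)\,x_1^l\,x_2^{j-l}\,,
\qquad \phi_1(0,x)=\zeta(x)\,.
\end{equation}
At a point of $\Sigma$, the four differentials $dY_\mu$, $dP_\mu$, with
$\mu$ in the $i$-th plane, span the subspace that is moved by the $i$-th
flow and fixed by the other. The brackets among them form the matrix
\begin{equation}
\label{block}
\begin{pmatrix}\phi_iM&Y_4\,g\\-Y_4\,g&rM\end{pmatrix},
\qquad\text{with determinant}\qquad (Y_4^2-r\,x_i\phi_i)^2\,.
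\end{equation}
A redefinition intertwines the two flows, so it preserves $\Sigma$ and
these subspaces, and it does not change $M_{12}$, $M_{03}$. Hence it
preserves the set $\Omega_i$ of pairs $(M_{12},M_{03})$ over which
the matrix degenerates somewhere on $\Sigma$. By~(\ref{block}),
\[
\Omega_i=\{\,r\,x_i\,\phi_i(x_1,x_2)\ge0\,\}\,.
\]
Letting $x_2\to0^-$ in $\Omega_2$ we read off the sign of $r\zeta(x)$ for
$x>0$, away from its zeros. Letting $x_1\to0^+$ in $\Omega_1$ does the
same for $x<0$. This proves the first claim. For a linear bracket the
sets $\Omega_i$ are invariant under dilations, which a sign change of
$\zeta$ rules out. This proves the second.

The proof also shows what the scales mean. On $\Sigma$ we have
$\{Y_0,Y_3\}=\zeta(M_{12}^2)M_{03}+O(M_{03}^3)$. The constant $k$ that
measures the non-commutativity of spacetime now depends on angular
momentum, and a positive $s_j$ is a value of $M_{12}^2$ at which it
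changes sign. Negative $s_j$ play the same role for boosts.

For (b), complexify, and rescale so that $k=r=1$ in both algebras. The
isomorphism $\theta$ fixes the origin, which is the only point where all
brackets vanish. The argument that led to~(\ref{cob}), repeated degree by
degree, gives a formal redefinition, tangent to the identity, that turns
$\calH_\zeta$ into $\calG$. Let $y$ be the scalar generator in these
linear coordinates. The formal Casimirs are the power series in three
basic ones, whose restrictions to $\Sigma$ are
\[
C_2=x_1+x_2+y^2\,,\qquad C_4=x_1x_2+(x_1+x_2)y^2\,,\qquad\Pi=M_{12}M_{03}\,y\,.
\]
Consider the polynomial $W\propto\epsilon^{ABCDE}J_{AB}J_{CD}Y_E$,
normalized to equal $M_{12}M_{03}Y_4$ on $\Sigma$. It is irreducible,
being linear in $Y$ with coprime coefficients. It is a Casimir of
$\calH_\zeta$: in $\{W,Y_A\}$ the terms quadratic in $Y$ vanish by
antisymmetry, and the rest vanishes because $J$, and hence $\Phi$,
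annihilates the vector $\epsilon^{ABCDE}J_{AB}J_{CD}$. Now $W=0$ on the
part of $\Sigma$ where $M_{12}=0$, and there $\Pi=0$ while $C_2$, $C_4$
are independent. So $W=U\,\Pi$, where $U$ is a formal Casimir with
$U(0)=1$, and $U=Y_4/y$ on $\Sigma$. The determinant~(\ref{block})
changes only by an invertible factor under the formal redefinition.
Therefore $Y_4^2=x_1\phi_1$ when $y^2=x_1$, that is,
\begin{equation}
\label{U}
U^2=\phi_1(x_1,x_2)\qquad\text{on }\Sigma\cap\{y^2=x_1\}\,.
\end{equation}

In the linear coordinates $\theta$ is a formal automorphism of $\calG$.
Its linear part fixes $C_2$, $C_4$, and fixes $\Pi$ up to sign, as does
any automorphism of $so(6,\C)$. Since $H^1$ vanishes, the rest is, degree
by degree, a product of Hamiltonian flows, and these fix all Casimirs.
Thus $\theta^*W'=\pm U'(C_2,C_4,\pm\Pi)\,\Pi$ is $W$ times an invertible
series. It follows that $W$ divides $\theta^*W'$ in the local ring at the
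origin, and so, being irreducible and zero there, in the polynomial ring.
But $\theta^*W'$ is irreducible as well, so it is a constant multiple of
$W$. The sign of $\Pi$ is absorbed by $y\to-y$, which does not
affect~(\ref{U}). Hence $\phi_1'\propto\phi_1$, and $\zeta'\propto\zeta$
by~(\ref{phi}).

\subsection{Commutators}
\label{Comm}
We {\em quantize} a polynomial algebra by replacing $\{\,,\}$ with
$[\,,]/i\hbar$ in its defining relations, and symmetrizing all products,
an operation denoted by $\Sym$. This gives complex associative algebras
$\hat\calH_\zeta$ and $\hat\calQ_\beta$. The result is consistent if the
ordered monomials in the generators form a basis (the PBW property).
Theorem~1.4 of~\cite{Tsy} states that an algebra generated by $so(N,\C)$,
$N\geq3$, and a vector $Y$, with $[Y,Y]$ in the enveloping algebra of
$so(N,\C)$, has this property exactly when $[Y,Y]$ is a linear
combination of the $\Sym\Gamma_j$. In particular $\hat\calH_\zeta$ has
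it. We filter $\hat\calH_\zeta$ by $\deg J=1$, $\deg Y=m+1$, so that
commutators lower the degree.

\begin{state}
\label{Squant}
(a) $\hat\calQ_\beta$ has the PBW property. It is isomorphic to
$\hat\calH_\zeta$, with $\zeta(x)=\beta^2r\,(s-s_0\hbar^2-x)$ for a fixed
number $s_0$, by a map that fixes $M$ and $P$.

(b) If $\hat\calH_\zeta$ and $\hat\calH_{\zeta'}$ are isomorphic through
a map that fixes the $M_{\mu\nu}$, then $\zeta'$ is proportional to
$\zeta$. In particular, $s$ is an invariant of $\hat\calQ_\beta$.
\end{state}
For (a) we may assume $\beta\neq0$. Take $\zeta=\zeta_0-\beta^2rx$, with
$\zeta_0$ regarded for the moment as a central element of degree 2, and
define $X$, $F$ in $\hat\calH_\zeta$ by the symmetrized form
of~(\ref{map}). They have degree 2. By Statement~\ref{Sexist}, the
quantized relations~(\ref{Q}), with $k=\zeta_0$, hold up to terms of
lower degree. The anti-automorphism $J\to-J$, $Y\to Y$ multiplies a
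symmetrized monomial of degree $p$ by $(-1)^p$, so the degree of these
terms is in fact lower by at least two. By $O(1,3)$ covariance they can
only be $k_1M_{\mu\nu}$ in the $XX$ relation, $k_2P_\mu$ in the $XF$
relation, and $k_3g_{\mu\nu}$ in the $XP$ relation, with the $k_i$
independent of $\zeta_0$.

The trivial representation gives $k_3=0$. In the spinor representation of
the $J$'s, $\Sym\Gamma_1(J)$ is a numerical multiple of $\hbar^2J$,
because the adjoint representation occurs only once among the
$4\times4$ matrices. So when $\zeta_0$ is a suitable multiple of
$\hbar^2\beta^2r$, the spinor representation extends to $\hat\calH_\zeta$
with $Y=0$. In it $X=0$, since $M_{\mu\rho}$ and $P^\rho$ anticommute,
and $F$ is a numerical multiple of $\hbar^2\beta r$. The $XX$ and $XF$
relations then give $k_1=k_2=-\zeta_0-2\beta F$, which is of the form
$s_0\hbar^2\beta^2r$. The quantized relations~(\ref{Q}) therefore hold
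exactly, with $k=\zeta_0+k_1$. They allow any monomial to be ordered, by
induction on the degree. So the ordered monomials span
$\hat\calQ_\beta$, and their images form a basis of $\hat\calH_\zeta$.
This proves (a).

For (b) we use highest weight modules, with respect to $h_1=M_{12}$ and
$h_2=iM_{03}$. The generators can be chosen with weights
$\pm\varepsilon_1\pm\varepsilon_2$ (components of $M$), $\pm\varepsilon_i$
(components of $P$ and $Y$), and zero ($h_1$, $h_2$, $Y_4$). Order the
weights lexicographically, and write monomials with the negative
generators on the left and the positive ones on the right. Let $I$ be the
left ideal generated by all elements of positive weight. An ordered
monomial of positive weight ends in a positive generator. Reordering
positive generators among themselves produces only terms of lower degree
that end in an element of positive weight. By induction on the degree,
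$I$ is spanned by the ordered monomials that end in a positive generator.
The weight zero part of $\hat\calH_\zeta/I$ is therefore
$\C[h_1,h_2,Y_4]$. For each set of eigenvalues $(\lambda_1,\lambda_2,y)$
we get a Verma module, with highest vector $|\lambda,y\rangle$ and
irreducible quotient $V(\lambda,y)$.

Let $Y_\pm$, $P_\pm$ be the generators of weight $\pm\varepsilon_2$. The
weight space $\lambda-\varepsilon_2$ is spanned by $Y_-|\lambda,y\rangle$
and $P_-|\lambda,y\rangle$. Its dimension in $V(\lambda,y)$ is the rank
of the matrix with which $Y_+$, $P_+$ map these two vectors back to
$|\lambda,y\rangle$. With a suitable normalization this matrix is
\begin{equation}
\label{Shap}
\begin{pmatrix}i\psi(\lambda)&y\\-y&ir\lambda_2\end{pmatrix},
\qquad\text{with determinant}\qquad y^2-\Delta(\lambda)\,,\qquad
\Delta=r\lambda_2\psi\,.
\end{equation}
Here $\psi(\lambda)$ is the eigenvalue of $i\Sym\Phi_{03}$ on a highest
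vector for the $J$'s. It is linear in $\zeta$. By~(\ref{phi}), the
coefficient of $\zeta_j$ in $\Delta$ has the leading part
\begin{equation}
\label{lead}
r\lambda_2^2\sum_{l=0}^j(l+1)\,\lambda_2^{2l}\lambda_1^{2j-2l}\,,
\end{equation}
so $\Delta$ determines $r\zeta$.

An isomorphism that fixes the $M_{\mu\nu}$ preserves weights, and hence
$I$. It induces an automorphism of $\C[\lambda_1,\lambda_2,y]$ that fixes
$\lambda$, so is of the form $y\mapsto \mathrm{const}\cdot y+p(\lambda)$.
It also preserves the dimensions of weight spaces, so it maps the pair of
roots $y=\pm\sqrt{\Delta}$ to the pair $\pm\sqrt{\Delta'}$. Comparing
the differences of the roots gives $\Delta'\propto\Delta$, which proves (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Composite Systems}
\label{CS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
One objection to non-linear algebras raised in~\cite{CO1} is that they
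come without a rule for combining two systems. We now turn this objection
into a theorem. By a {\em composition law} for a kinematical algebra we
mean a Lie group structure on $\R^{15}$, with the origin as unit, such
that the product is a Poisson map and the $M_{\mu\nu}$ are additive. The
group is not assumed to be commutative.

\begin{state}
\label{Scomp}
Let a kinematical algebra, of arbitrary non-linearity, have linear part
$\calG$ at the origin. If it admits a composition law, then a
redefinition turns it into $\calG$, and turns the law into ordinary
addition.
\end{state}
By Drinfeld's theorem~\cite{Dri}, the transpose of the Lie bracket of the
group is a 1-cocycle $\delta\colon\calG\to\Lambda^2\calG$. Its extension
to an antiderivation of $\Lambda\calG$ satisfies $\delta^2=0$. By
Whitehead's lemma, $\delta=[\,\cdot\,,\rho]$ for some
$\rho\in\Lambda^2\calG$. Additivity of $M$ gives $\delta M=0$, so $\rho$
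is Lorentz invariant. The only such elements are
$\rho=t\,X^\mu\wedge P_\mu$, where $\wedge$ now denotes the product in
$\Lambda\calG$. They give $\delta F=0$ and
\[
\delta X_\nu=t\,(k\,M_{\nu\mu}\wedge P^\mu+X_\nu\wedge F)\,,\qquad
\delta P_\nu=t\,(r\,X^\mu\wedge M_{\nu\mu}-F\wedge P_\nu)\,.
\]
The part of $\delta^2X_\nu$ containing two $M$'s is
$t^2kr\,M_{\nu\mu}\wedge M^{\mu\sigma}\wedge X_\sigma$, which vanishes
only if $t=0$. The group is therefore abelian. Being simply connected, it
is a vector space in exponential coordinates. In these coordinates the
additive functions $M_{\mu\nu}$ are linear, hence unchanged. The Poisson
property of the product says that the brackets of the coordinates are
additive too, hence equal to their linear part. This proves the statement.

The no-go theorem of~\cite{CO1} thus holds for all algebras with a
composition law. For the quantized algebras of Sect.~\ref{Comm} the
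obstruction appears even before associativity is imposed.

\begin{state}
\label{Snocop}
If $\zeta$ is not constant, there is no unital homomorphism
$\hat\calH_\zeta\to\hat\calH_\zeta\otimes\hat\calH_\zeta$ that sends
$M_{\mu\nu}$ to $M_{\mu\nu}\otimes1+1\otimes M_{\mu\nu}$.
\end{state}
Note first that $\psi(t,0)=0$ for all $t$. Indeed, in the irreducible
$so(5,\C)$ module of highest weight $(t,0)$, the highest vector spans the
eigenspace $h_1=t$ and is invariant under the $so(3)$ generated by $h_2$
and $P_\pm$. The operator $\Sym\Phi_{03}$ commutes with $h_1$ and is a
component of a vector of this $so(3)$, so it acts there as zero. Hence the
matrix~(\ref{Shap}) vanishes for $V'=V((t,0),0)$, and $V'$ has no vector
of weight $(t,0)-\varepsilon_2$.

Suppose the homomorphism exists, and consider $V(\lambda,y)\otimes V'$,
with $y^2=\Delta(\lambda)$. The product of the two highest vectors is a
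highest vector of weight $(\lambda_1+t,\lambda_2)$. On it $Y_4$ acts by a
polynomial in $\lambda$, $t$, $y$, which we can write as $p+qy$, with
$p,q\in\C[\lambda_1,\lambda_2,t]$. The weight space lower by
$\varepsilon_2$ has dimension at most one, so the
determinant~(\ref{Shap}) vanishes for the product:
\[
(p+qy)^2=\Delta(\lambda_1+t,\lambda_2)\,.
\]
This holds for both signs of $y$, so $pq=0$. If $p=0$, comparison of
degrees shows that $q$ is constant. Then $\Delta$ does not depend on
$\lambda_1$, contradicting~(\ref{lead}) for $j=m\ge1$. If $q=0$, then
$\Delta$ is a perfect square, and so is its leading part. The roots of
$w(z)=\sum_{l=0}^m(l+1)z^l$, none of which is $0$ or $1$, must then all
be multiple. But
$(1-z)^2w=1-(m+2)z^{m+1}+(m+1)z^{m+2}$ has derivative
$(m+1)(m+2)z^m(z-1)$, so they are all simple. This contradiction proves
the statement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
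\section{Relation with Other Algebras}
\label{RwOA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
An additional constant with dimensions of action was proposed by
Khruschev and Leznov~\cite{KL}, as the coefficient of an $M$ term in the
$X$--$P$ relation. It was pointed out in~\cite{CO1} that mixing $X$ with
$P$ removes it. The constant $\sqrt{|s|}$ has the same dimensions, but
Statement~\ref{Sinv} protects it from this and from far more general
transformations. The doubly $\kappa$-dependent Yang models~\cite{LMMPW}
and the recent $o(2,4)$ phase space of~\cite{MMM2} are also obtained from
Yang's algebra by linear changes of basis, and so fall under the original
no-go theorem.

The term $P_\mu P_\nu$ in~(\ref{Q}) is familiar from Snyder's
algebra~\cite{Sny} and from~\cite{KS}. Those algebras have fourteen
generators, as do their later non-linear relatives. The generalized
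Triply Special Relativities of~\cite{MMM1} contain an arbitrary function,
which labels realizations of Snyder's algebra on one and the same
canonical phase space. The reduced Yang model~\cite{MM} eliminates $F$ by
fixing the quadratic Casimir of $\calG$. The fourteen-generator algebras
lie outside the scope of Statement~\ref{Suniq}, as do algebras with
$kr=0$ or with a deformed Lorentz sector.

Cubic commutators of a vector with itself go back at least to the work of
Higgs on dynamical symmetries on the sphere~\cite{Hig}. Infinitesimal
Hecke algebras were introduced by Etingof, Gan and Ginzburg~\cite{EGG}.
Tsymbaliuk~\cite{Tsy} classified the orthogonal ones, found their Poisson
Casimirs, $W$ among them, and related them to finite $W$-algebras. The
matrix~(\ref{Shap}) is a block of the Shapovalov form, which Ding and
Tsymbaliuk studied for the $gl(n)$ analogues~\cite{DT}. The computation
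behind Statement~\ref{Scomp} is the six-dimensional counterpart of the
analysis of (anti-)de Sitter bialgebras by their Lorentz sector
in~\cite{BGH}. In~\cite{Tsy} the first non-linear algebra appears in a
cubic form, covariant under $so(5)$. Giving up manifest covariance in the
fifth direction is what lowers its degree to two, and
Statement~\ref{Suniq} shows that nothing else of that degree is
non-linear in an essential way.

The count of scales is then as follows. Linear brackets allow three.
Quadratic extensions of them allow exactly one more, and brackets of
higher degree allow any number. Requiring a composition law with additive
angular momentum brings the count back to three, whatever the degree.

\end{document}
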